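\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\crs}{CRS}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Injections of braid groups by counting punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bell and Margalit that, for $n\ge 4$, the braid group $B_n$ modulo its center is co-Hopfian and all injections of $B_n$ into $B_n$ or $B_{n+1}$ are geometric. The main step is to count, modulo $n$, the punctures enclosed by a reducing curve. The corresponding results for punctured spheres also follow.
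\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ be a disk with $n$ punctures. The \emph{braid group} $B_n$ is its mapping class group relative to the boundary. It is generated by the \emph{half-twists} $H_a$ along arcs $a$ joining two punctures, and these are all conjugate. We write $z_n$ for the Dehn twist about $\partial D_n$ and set
\[ G_n=B_n/\langle z_n\rangle . \]
For $n\ge3$, the subgroup $Z=\langle z_n\rangle$ is the center of $B_n$.

An embedding $h$ of one punctured disk in another induces a homomorphism $h_*$ of braid groups with $h_*(H_a)=H_{h(a)}^{\ep(h)}$. Here $\ep(h)$ is $1$ or $-1$ according as $h$ preserves or reverses orientation. The purpose of this paper is to reprove the three main theorems of Bell and Margalit \cite{bm}.

\begin{mthm}\label{main1}
If $n\ge4$ and $\rho:B_n\to B_n$ is an injective homomorphism, then there are a homeomorphism $h$ of $D_n$ and an integer $t$ such that, for all arcs $a$,
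\[ \rho(H_a)=H_{h(a)}^{\ep(h)}\,z_n^t . \]
\end{mthm}

\begin{mthm}\label{main2}
If $n\ge4$ and $\rho:B_n\to B_{n+1}$ is an injective homomorphism, then there are an embedding $h:D_n\to D_{n+1}$ and integers $s,t$ such that, for all arcs $a$,
\[ \rho(H_a)=H_{h(a)}^{\ep(h)}\,T_A^s\,z_{n+1}^t , \]
where $T_A$ is the Dehn twist about $A=h(\partial D_n)$.
\end{mthm}

Both are deduced from the third.

\begin{mthm}\label{main3}
If $n\ge4$ and $\rho:G_n\to G_n$ is an injective homomorphism, then there is a homeomorphism $h$ of $D_n$ such that, for all arcs $a$,
\[ \rho(H_a)=H_{h(a)}^{\ep(h)} . \]
In particular $\rho$ is surjective, that is, $G_n$ is co-Hopfian.
\end{mthm}

We also recover their theorem on the (orientation preserving) mapping class group $\Mod(S_m)$ of the sphere with $m$ punctures.

\begin{thm}\label{spheres}
For $m\ge5$, the group $\Mod(S_m)$ is co-Hopfian and does not embed in $\Mod(S_{m+1})$.
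\end{thm}

The proof in \cite{bm} follows Ivanov and McCarthy \cite{im}. It recognizes twists by the centers of their centralizers, imports relations from higher genus through the Birman--Hilden theorem, and uses the connectivity of a complex of arc triples. A second proof of Main Theorems~\ref{main1} and~\ref{main3} goes through the curve complex \cite{bm2}.

Later work removes the injectivity hypothesis. Castel \cite{castel} treats $B_n\to B_{n+1}$ for $n\ge6$, and Chen, Kordek, and Margalit \cite{ckm} treat $B_n\to B_{2n}$ for $n\ge5$. Endomorphisms of $B_4$ are classified in \cite{ckm} and by Orevkov \cite{orevkov}. De Pool, Huxford, Minahan, and Schillewaert \cite{dhms} classify irreducible homomorphisms $B_n\to B_m$ with noncyclic image for $n\ge5$, by an argument that also keeps track of individual punctures. Main Theorem~\ref{main2} is proved in \cite{bm} for $n\ge7$ and announced there for $n=4,5,6$. We know of no earlier written proof for $n=4$.

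The closest earlier argument is that of \cite{ckm}, and we take three ideas from it: comparing the orders of periodic braids with those of their images, cutting along the reduction system of the image of $z_n$, and playing the reduction system of the image of a half-twist against its rotates. The simplifications here are as follows.
\begin{itemize}
\item One count in $\Z/n$ (Lemma~\ref{count}) shows that the last of these reduction systems is a single curve around two punctures. It replaces the propositions on curves and rotations in \cite{ckm}, and it includes $n=4$. We never need the angle of the rotation or the shape of the curve.
\item The braid relation is analyzed by one intersection number inequality in the disk (Lemma~\ref{braid}), with no double cover.
\item Main Theorem~\ref{main2} is reduced directly to Main Theorem~\ref{main3}. This needs no complex, no induction, and no classification of maps to smaller braid groups or to symmetric groups.
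\end{itemize}
Injectivity is used throughout, so we do not recover the more general theorems above. The results we quote are textbook facts about mapping class groups, and all are stated below.

\p{Outline.} In Section~\ref{center} we derive Main Theorem~\ref{main1} from Main Theorem~\ref{main3}. Section~\ref{background} collects the remaining background and Section~\ref{relation} treats the braid relation. Section~\ref{cohopf} proves Main Theorem~\ref{main3} in three steps:
\begin{itemize}
\item Step 1: count the punctures inside a multicurve that avoids most of its rotates;
\item Step 2: conclude that half-twists go to half-twists or their inverses;
\item Step 3: build the homeomorphism.
\end{itemize}
Sections~\ref{next} and~\ref{spheresec} prove Main Theorem~\ref{main2} and Theorem~\ref{spheres}.

\section{Injective endomorphisms of $B_n$}\label{center}

From now on $n\ge4$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $B_n$, the half-twists along consecutive straight arcs $a_1,\dots,a_{n-1}$. The braids
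\[ \delta=\sigma_1\sigma_2\cdots\sigma_{n-1} \qquad\text{and}\qquad \gamma=\sigma_1\delta \]
satisfy $\delta^n=\gamma^{n-1}=z_n$, and they have orders $n$ and $n-1$ in $G_n$. Moreover $\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $j\le n-2$.

For $2\le j\le n$, let $\tau_j=(\sigma_1\cdots\sigma_{j-1})^j$, the Dehn twist around the first $j$ punctures. The group $\Lambda_j=\langle\tau_2,\dots,\tau_j\rangle$ is free abelian of rank $j-1$, and it embeds in $G_n$ if $j<n$.

We need two classical theorems. The first is due to Nielsen, Brouwer, Ker\'ekj\'art\'o, and Eilenberg; see \cite[Section 7.1]{fm} and \cite{ck}.

\begin{thm}\label{rotation}
Let $m\ge3$. An element of finite order $d$ in $G_m$ or $\Mod(S_m)$ is represented by a rotation of order $d$, after a suitable identification of the surface with a punctured round disk or sphere. In the case of $G_m$, it follows that $d$ divides $m$ or $m-1$.
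\end{thm}

\begin{thm}[Birman--Lubotzky--McCarthy \cite{blm}]\label{rank}
For $m\ge2$, free abelian subgroups of $G_m$ have rank at most $m-2$.
\end{thm}

\begin{lem}\label{kernel}
If the kernel of a homomorphism $\psi:B_n\to G_n$ is contained in $Z$, then it equals $Z$.
\end{lem}

\begin{proof}
By Theorem~\ref{rank}, $\psi$ is not injective on $\Lambda_n$, so its kernel is $\langle z_n^q\rangle$ for some $q\ge1$. Then $\psi(\delta)$ has order $nq$, and Theorem~\ref{rotation} gives $q=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}, given Main Theorem~\ref{main3}]
Injectivity gives $\rho^{-1}(Z)\subset Z$. By Lemma~\ref{kernel} equality holds, so $\rho$ descends to an injective endomorphism of $G_n$. This is induced by a homeomorphism $h$. The map $g\mapsto h_*(g)^{-1}\rho(g)$ takes values in $Z$, so it is a homomorphism, and it has the same value $z_n^t$ on all half-twists.
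\end{proof}

\section{Background}\label{background}

A general reference is \cite{fm}. We compose from right to left. Collapsing $\partial D_m$ to a puncture $\infty$ identifies $G_m$ with the stabilizer of $\infty$ in $\Mod(S_{m+1})$.

\p{Curves.} A \emph{curve} in $D_m$ is an isotopy class of simple closed curves enclosing at least $2$ and at most $m-1$ punctures. These are also the essential curves of $S_{m+1}$. Let $P(c)$ be the set of punctures enclosed by $c$. If $|P(c)|=2$, then $c$ is a \emph{2-curve}. It surrounds a unique arc, whose half-twist we also denote by $H_c$, and $H_c^2=T_c$.

Curves $c$ and $d$ are \emph{disjoint} if their geometric intersection number $i(c,d)$ is zero; this allows $c=d$. A \emph{multicurve} is a set of pairwise disjoint curves, and it has at most $m-2$ elements. Two multicurves are \emph{disjoint} if their union is a multicurve.

We represent curves by geodesics in the Poincar\'e metric of the open punctured disk. Distinct curves are then in minimal position, and rotations preserving the punctures are isometries. Two disjoint circles that enclose a common point are nested, and they are isotopic unless a puncture lies between them. This gives:

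\begin{fact}\label{nested}
Let $c$ and $d$ be disjoint curves enclosing a common point or puncture. If $|P(c)|\le|P(d)|$, then $P(c)\subset P(d)$. If $|P(c)|=|P(d)|$, then $c=d$.
\end{fact}

Applying Brouwer's fixed point theorem to the disk bounded by an invariant geodesic gives:

\begin{fact}\label{brouwer}
A curve fixed by a nontrivial rotation of the disk encloses the center.
\end{fact}

\p{Intersection numbers.} For curves $a,b,e$ and any integer $k$ we have \cite[Proposition 3.4]{fm}:
\begin{equation}\label{ineq}
i(T_b^k(e),a)\ \ge\ |k|\,i(e,b)\,i(b,a)-i(e,a).
\end{equation}

\p{Canonical reduction systems.} We use Nielsen--Thurston theory in the following form; see \cite{blm}, \cite{ivanov}, and \cite[Chapter 13]{fm}.

\begin{thm}\label{nt}
Let $m\ge4$. Each $f\in\Mod(S_m)$ has a possibly empty multicurve $\crs(f)$ with these properties.
\begin{enumerate}
\item[(a)] $\crs(gfg^{-1})=g(\crs(f))$, and $\crs(f^k)=\crs(f)$ for $k\ne0$.
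\item[(b)] If $f$ and $g$ commute, then $\crs(f)$ is preserved by $g$ and is disjoint from $\crs(g)$.
\item[(c)] If $f$ is a product of nonzero powers of the twists about the curves of a multicurve $C$, then $\crs(f)=C$.
\item[(d)] On a complementary component of $\crs(f)$ that it preserves, $f$ induces a class that has finite order or is pseudo-Anosov. A pseudo-Anosov class fixes no curve and has virtually cyclic centralizer.
\end{enumerate}
\end{thm}

By (d), a nontrivial element of a free abelian subgroup of rank at least $2$ has $\crs(f)\ne\emptyset$.

\p{Cutting.} Let $A$ be a curve in $D_m$ enclosing $k$ punctures. An element $f\in G_m$ fixing $A$ has an inner part $f_\inn\in G_k$, its restriction to the disk bounded by $A$. It also has an outer part $f_\out\in G_{m-k+1}$, obtained by collapsing that disk to a new puncture, which $f_\out$ fixes. The homomorphism $f\mapsto(f_\inn,f_\out)$ has kernel $\langle T_A\rangle$; see \cite[Section 3.6]{fm}. If $f_\inn=1$, then $f$ is supported outside $A$. If $f_\out=1$, then $f$ is supported inside $A$, and so it is a power of $H_A$ when $k=2$.

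\section{The braid relation}\label{relation}

The next lemma is a case of \cite[Lemma 4.9]{bm}. We give a direct proof, in the spirit of the usual one for Dehn twists \cite[Section 3.5]{fm}.

\begin{lem}\label{braid}
Let $a$ and $b$ be 2-curves with $i(a,b)>0$, and let $k\ne0$. If $x=H_a^k$ and $y=H_b^k$ satisfy $xyx=yxy$ in $G_n$, then $k=\pm1$ and $i(a,b)=2$.
\end{lem}

\begin{proof}
Let $N=i(a,b)$. Since $xy$ conjugates $x$ to $y$, it takes $a$ to $b$, and so
\[ i(y(a),a)=i(xy(a),x(a))=i(b,a)=N. \]
The curve $e=y^{-1}(a)$ therefore has $i(e,a)=i(e,b)=N$, and $T_b^k(e)=y^2(e)=y(a)$. Now \eqref{ineq} reads $N\ge|k|N^2-N$, so $|k|N\le2$. Curves in a disk cross an even number of times, so $N=2$ and $|k|=1$.
\end{proof}

\section{$G_n$ is co-Hopfian}\label{cohopf}

We now prove Main Theorem~\ref{main3}.

\subsection{Counting punctures}

The following lemma is the heart of the paper. Its second hypothesis is needed only when $n=4$.

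\begin{lem}\label{count}
Let $r\in G_n$ have order $n$, and let $C$ be a nonempty multicurve. Suppose that
\begin{enumerate}
\item[(i)] $C$ is disjoint from $r^j(C)$ for $2\le j\le n-2$, and
\item[(ii)] some curve $d$ is disjoint from both $C$ and $r(C)$.
\end{enumerate}
Then $r$ permutes the punctures cyclically, and $C$ is a single curve enclosing exactly two punctures $p$ and $r(p)$.
\end{lem}

\begin{proof}
Realize $r$ as a rotation. All orbits other than the center have size $n$, so the punctures form one orbit. Label them by $\Z/n$ so that $r$ adds $1$. Then $P(r^j(c))=P(c)+j$ for every curve $c$, and in particular $r$ fixes no curve. We also have:
\begin{itemize}
\item[$(*)$] If a nontrivial power of $r$ fixes $c$, then every $r^j(c)$ that is disjoint from $c$ is equal to $c$.
\end{itemize}
Indeed, both curves enclose the center by Fact~\ref{brouwer}, so Fact~\ref{nested} applies.

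\smallskip
\emph{No nontrivial power of $r$ fixes a curve $c\in C$.} If one did and $n\ge5$, then (i) and $(*)$ would give $r^2(c)=c=r^3(c)$, and $r$ would fix $c$.

For $n=4$ we first show that $r^2(C)\ne C$. Otherwise (ii) provides curves $c$ and $d$ such that every $r^j(c)$ is disjoint from $d$. This condition is symmetric in $c$ and $d$, so assume $|P(c)|\le|P(d)|$. Take distinct $p,p+k\in P(c)$. For each $q\in P(d)$, Fact~\ref{nested} applied to $r^{q-p}(c)$ and $d$ gives $q+k\in P(d)$. As $P(d)$ is a proper subset of $\Z/4$, it has the form $\{q,q+2\}$. Then $|P(c)|=2$, and Fact~\ref{nested} gives $r^{q-p}(c)=d=r^{q+2-p}(c)$. So $d$ is fixed by $r^2$ and is disjoint from $r(d)$. By $(*)$ it is fixed by $r$, a contradiction.

Thus $r^2(C)\neq C$ when $n=4$. The multicurve $C\cup r^2(C)$ has at most two elements, so $C=\{c\}$ with $r^2(c)\ne c$. Every nontrivial subgroup of $\langle r\rangle$ contains $r^2$, so the claim holds in this case too.

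\smallskip
\emph{Each $c\in C$ has $P(c)=\{p,p+1\}$ for some $p$.} Suppose that $P(c)$ contains $p$ and $p+j$, where $2\le j\le n-2$. Then $c$ and $r^j(c)$ are disjoint and both enclose $p+j$. They are equal by Fact~\ref{nested}, contrary to the first claim. So any two elements of $P(c)$ differ by $\pm1$, which suffices because $n\ge4$.

\smallskip
\emph{There is only one curve in $C$.} We have seen this for $n=4$, so let $n\ge5$. Let $c,c'\in C$, and choose $j$ with $P(c')+j=P(c)$. Each of $r^{j+1}(c')$ and $r^{j-1}(c')$ shares exactly one puncture with $c$, so neither is disjoint from $c$. Hence $j+1$ and $j-1$ both lie in $\{1,-1\}\subset\Z/n$. As $n\ge5$, this forces $j=0$, and $c'=c$ by Fact~\ref{nested}.
\end{proof}

\subsection{Half-twists}

Let $\rho:G_n\to G_n$ be an injective homomorphism. Set $r=\rho(\delta)$ and $x_j=\rho(\sigma_j)$. Then $r$ has order $n$, and $x_{j+1}=r^jx_1r^{-j}$ for $0\le j\le n-2$.

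\begin{prop}\label{curves}
The punctures can be numbered $1,\dots,n$ so that each $\crs(x_j)$ is a single curve $c_j$ with $P(c_j)=\{j,j+1\}$.
\end{prop}

\begin{proof}
Let $C=\crs(x_1)$, so that $r^j(C)=\crs(x_{j+1})$. The elements $x_1^2$ and $\rho(\tau_3)$ form a basis of $\rho(\Lambda_3)\cong\Z^2$, so $C$ and $\crs(\rho(\tau_3))$ are nonempty. Now $\sigma_1$ commutes with $\sigma_3,\dots,\sigma_{n-1}$, and $\tau_3$ commutes with $\sigma_1$ and $\sigma_2$. By Theorem~\ref{nt}(b), these two statements give hypotheses (i) and (ii) of Lemma~\ref{count}.
\end{proof}

The next argument and the construction of $h$ follow \cite[Sections 5.2 and 5.3]{bm}.

\begin{prop}\label{half}
There is a sign $k=\pm1$ with $x_j=H_{c_j}^k$ for all $j$. Moreover $i(c_j,c_{j+1})=2$ for $j\le n-2$.
\end{prop}

\begin{proof}
The element $x_1$ fixes $c_1$, and it fixes $c_3$ because it commutes with $x_3$. Consider its outer part along $c_1$, an element of $G_{n-1}$. This fixes the curve $c_3$ of $D_{n-1}$, so it has finite order by Theorem~\ref{nt}(d). It also fixes the new puncture. If it were nontrivial, it would be a rotation centered at that puncture. This contradicts Fact~\ref{brouwer}, since $c_3$ encloses only the punctures $3$ and $4$.

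Hence $x_1=H_{c_1}^k$ for some $k\ne0$, and conjugating by powers of $r$ gives $x_j=H_{c_j}^k$. The 2-curves $c_j$ and $c_{j+1}$ share exactly one puncture, so they intersect. Lemma~\ref{braid} finishes the proof.
\end{proof}

\subsection{The homeomorphism}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
The disks bounded by $c_1,\dots,c_{n-1}$ form a chain. Indeed, by Proposition~\ref{half} the disks of $c_j$ and $c_{j+1}$ meet in a bigon, which contains the puncture $j+1$. All other pairs of disks are disjoint by Theorem~\ref{nt}(b) and Fact~\ref{nested}. So the arcs $b_1,\dots,b_{n-1}$ surrounded by these curves can be drawn to form an embedded path through all the punctures.

By the classification of surfaces, some homeomorphism $h$ of $D_n$ takes each $a_j$ to $b_j$. After precomposing, if necessary, with the reflection in the line containing the $a_j$, we have $\ep(h)=k$. Then $\rho$ and $h_*$ agree on the generators $\sigma_j$, and hence on $G_n$.
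\end{proof}

\section{Proof of Main Theorem~\ref{main2}}\label{next}

Let $\rho:B_n\to B_{n+1}$ be an injective homomorphism, and let $\varphi:B_n\to G_{n+1}$ be the induced map.

\subsection{An invariant curve}

\begin{prop}\label{invariant}
The map $\varphi$ is injective, and its image fixes a curve $A$.
\end{prop}

\begin{proof}
The kernel of $\varphi$ lies in $Z$ because $\rho$ is injective. If it were $\langle z_n^q\rangle$ with $q\ge1$, then $\varphi(\gamma)$ would have order $q(n-1)$. By Theorem~\ref{rotation}, $n-1$ would divide $n$ or $n+1$, which is false for $n\ge4$. So $\varphi$ is injective.

The multicurve $M=\crs(\varphi(z_n))$ is nonempty, since $z_n\in\Lambda_n$, and it is preserved by $\varphi(B_n)$. Let $A\in M$, and let $\Gamma$ be its stabilizer in $B_n$, a subgroup of finite index. The group $\varphi(\Gamma\cap\Lambda_n)\cong\Z^{n-1}$ commutes with $T_A$. By Theorem~\ref{rank}, some nonzero power of $T_A$ equals $\varphi(g)$ with $g\in\Gamma$.

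As $\varphi$ is injective, $g$ is central in $\Gamma$. So $g$ commutes with a nonzero power of each half-twist. It therefore fixes every 2-curve and commutes with the half-twists themselves. Thus $g$ is a nonzero power of $z_n$, and $M=\crs(\varphi(g))=\{A\}$.
\end{proof}

\subsection{The embedding}

Say that $A$ encloses $k$ punctures, and put $l=n+2-k$, so that $2\le k,l\le n$. Cutting along $A$ gives homomorphisms
\[ \varphi_\inn:B_n\to G_k \qquad\text{and}\qquad \varphi_\out:B_n\to G_l . \]
Their kernels $K_\inn$ and $K_\out$ commute with each other, because the injection $\varphi$ carries them to classes supported on opposite sides of $A$.

\begin{prop}\label{inside}
We have $k=n$, the map $\varphi_\out$ is trivial, and $\varphi_\inn$ is induced by a homeomorphism $h$ from $D_n$ to the disk bounded by $A$.
\end{prop}

\begin{proof}
Suppose that $k<n$ and $l<n$. By Theorem~\ref{rank}, the group $\Lambda_{n-1}\cong\Z^{n-2}$ contains nontrivial elements $f\in K_\inn$ and $g\in K_\out$. View them in $G_n$ and choose $c\in\crs(f)$ and $d\in\crs(g)$. Braids realize all permutations of the punctures, and $P(c)$ and $P(d)$ have between $2$ and $n-1$ elements. So, after replacing $g$ by a conjugate, we may assume that these sets meet and that neither contains the other. Then $c$ and $d$ intersect although $f$ and $g$ commute, contradicting Theorem~\ref{nt}(b).

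Hence $\{k,l\}=\{2,n\}$. Let $\psi$ be whichever of $\varphi_\inn$ and $\varphi_\out$ has target $G_n$. We claim that its kernel is central. If $k=2$, then $\varphi(K_\out)$ lies in $\langle H_A\rangle$, which commutes with $\varphi(B_n)$. If $l=2$, then $\varphi_\out$ is trivial, since only the identity of $G_2$ fixes a puncture; so $K_\inn$ commutes with $K_\out=B_n$.

By Lemma~\ref{kernel} and Main Theorem~\ref{main3}, the map $\psi$ is induced by a homeomorphism, and in particular it is onto. The image of $\varphi_\out$ fixes a puncture, so $\psi=\varphi_\inn$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Regard $h$ as an embedding $D_n\to D_{n+1}$. For $g\in B_n$, the braids $\rho(g)$ and $h_*(g)$ fix $A$ and have the same inner and outer parts. Hence $u(g)=h_*(g)^{-1}\rho(g)$ lies in $\langle T_A,z_{n+1}\rangle$. This group is central in the stabilizer of $A$. So $u$ is a homomorphism to an abelian group, and it has the same value $T_A^sz_{n+1}^t$ on all half-twists.
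\end{proof}

\section{Punctured spheres}\label{spheresec}

By Theorem~\ref{rotation}, an element of order $n$ in $\Mod(S_{n+1})$ is a rotation with exactly one puncture on its axis. It is therefore conjugate to $\delta^k\in G_n$ for some $k$ prime to $n$.

\begin{proof}[Proof of Theorem~\ref{spheres}]
Let $\rho$ be an injective endomorphism of $\Mod(S_{n+1})$, where $n=m-1\ge4$. After a conjugation, $r=\rho(\delta)$ lies in $G_n$. The proof of Proposition~\ref{curves} does not use that the $x_j=\rho(\sigma_j)$ fix $\infty$, so its conclusion holds. The element $x_1$ fixes each of $c_1,c_3,c_4,\dots,c_{n-1}$. Each of these curves has two punctures on one side and at least three on the other, so $x_1$ preserves the corresponding sets $P(c_j)$. Their union is $\{1,\dots,n\}$, so $x_1$ fixes $\infty$.

Since $\sigma_1$ and $\delta$ generate $G_n$, we get $\rho(G_n)\subset G_n$, with equality by Main Theorem~\ref{main3}. Thus $G_n$ has index $n+1$ both in the image of $\rho$ and in $\Mod(S_{n+1})$, and $\rho$ is onto.

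For the second statement, space the punctures of $S_m$ evenly along the equator. A half-turn conjugates the rotation of order $m$ to its inverse. An embedding in $\Mod(S_{m+1})$ would therefore make $\delta^k\in G_m$ conjugate to $\delta^{-k}$ for some $k$ prime to $m$. The conjugating element lies in $G_m$, since $\infty$ is the only puncture fixed by $\delta^{\pm k}$. But the exponent sum $G_m\to\Z/m(m-1)$ takes the distinct values $\pm k(m-1)$ on $\delta^{\pm k}$, a contradiction.
\end{proof}

\end{document}
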